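\documentclass{amsart}
\newcommand{\bbR}{{\mathbb R}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}{Theorem}

\begin{document}
\title[Marginally outer trapped spheres of high index]{Marginally outer
trapped spheres of arbitrarily high index inside a black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Painlev\'e--Gullstrand slice of the Schwarzschild black
hole contains marginally outer trapped spheres with any number of loops
and with arbitrarily high index, as predicted numerically by Booth,
Hennigar and Mondal.  We also prove that the horizon is the only closed
embedded marginally outer trapped surface in the slice.  Both results
hold in all dimensions and for a large class of slices.
\end{abstract}

\maketitle

\section{Introduction.}
Marginally outer trapped surfaces are the counterpart of minimal
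surfaces in general relativity, where they are used to locate black
holes.  After one that crosses itself appeared in a simulated merger
\cite{PBKS}, Booth, Hennigar and Mondal \cite{BHM} searched numerically
inside the Schwarzschild black hole.  In a single Painlev\'e--Gullstrand
time slice they found an apparently infinite sequence of such spheres,
one for each number of loops.  These surfaces have since served as a
model for the interior of a merger \cite{BHP,HCNB,BCM}, but as far as we
know their existence has not been proved, even for one loop.  Here we
prove it for every number of loops.

The method comes from the construction of minimal spheres of high Morse
index by Hass, Norbury and Rubinstein \cite{HNR}.  Following \cite{HL},
they view rotationally invariant surfaces in $\bbR\times S^2$ as curves
in a strip.  Curves shot from the boundary oscillate with arbitrarily
short period, the intermediate value theorem and a reflection close them
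up, and each oscillation adds to the index.  A Schwarzschild slice is
conformal to the same cylinder, and it is the singularity that shortens
the period.  The first integral used in \cite{HNR} is not available.  We
replace it by a monotonicity property: successive extrema of the radius
along a curve move steadily away from the north pole.

Let $(N^{m+1},g,K)$, $m\geq2$, be a spacelike slice of a spacetime, with
second fundamental form $K$.  A closed connected immersed hypersurface
$\Sigma\subset N$ with unit normal $\nu$ is {\em marginally outer
trapped}, or a {\em MOTS}, if
\[\theta=H+{\rm tr}_\Sigma K=0,\qquad H={\rm div}_\Sigma\,\nu.\]
Its {\em stability operator} sends $\psi$ to the derivative of $\theta$
under the variation $\psi\nu$, and its {\em index} is the number of
negative eigenvalues of this operator.  A rotationally invariant sphere
has {\em $n$ loops} if the tangent to its profile curve makes $n$ more
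full turns than it does for a round sphere.

\begin{thm}  \label{th:main}
    Let $N$ be a Painlev\'e--Gullstrand, Martel--Poisson or Kerr--Schild
    slice of the Schwarzschild spacetime of dimension $m+2$, or any slice
    that is admissible in the sense of Section~\ref{sec:quotient}.  For
    every $n\geq1$ there is a smooth rotationally invariant MOTS
    $\Sigma_n\subset N$, inside the horizon, which is an immersed
    $m$-sphere with $n$ loops.  Its profile curve has at least $n$ double
    points, counted as pairs of parameters.  Its stability operator has
    at least $2n$ negative eigenvalues with invariant eigenfunctions, and
    its index is at least $2n+m(2n-1)$.
\end{thm}

The self-intersections cannot be avoided, even if the symmetry is given
up.

\begin{thm}  \label{th:embedded}
    The horizon is the only embedded MOTS in an admissible slice.
    Moreover, no immersed rotationally invariant MOTS in such a slice has
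    a closed profile curve.  In particular, when $m=2$ there are no
    rotationally invariant tori.
\end{thm}

Any finite number of the spheres survive when the black hole is given a
small spin.

\begin{thm}  \label{th:kerr}
    For every $n_0$, the Kerr--Schild slices of a sufficiently slowly
    rotating Kerr black hole contain axisymmetric marginally outer
    trapped spheres with $n$ loops for each $n=1,\ldots,n_0$.
\end{thm}

For $m=2$, Hennigar, Chan, Newhook and Booth \cite{HCNB} computed the
spheres in the Martel--Poisson slices and observed exactly $2n$ negative
invariant eigenvalues, which matches our lower bound.  We do not prove the
upper bound, nor that $\Sigma_n$ is unique.  Booth, Cox and
Margalef-Bentabol \cite{BCM} took the shape of the computed curves as
given and deduced that the index is at least $4n-1$.  We use the same
Jacobi fields and obtain $6n-2$.  Similar surfaces are computed in
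rotating black holes in \cite{BCHKM}.  Tori are found numerically in
Kruskal slices in \cite{SNM}, so some hypothesis on the slice is to be
expected in Theorem~\ref{th:embedded}.

\section{The quotient equation.}  \label{sec:quotient}
Put $k=m-1$ and $\mu=2M/r^k$ with $M>0$.  The Schwarzschild metric is
\[-(1-\mu)\,dv^2+2\,dv\,dr+r^2g_{S^m},\]
and its horizon is at the radius $r_h$ where $\mu=1$.  Take a spherically
symmetric spacelike slice on which $r\in(0,\infty)$ is a coordinate.  Let
$e$ be its outward unit radial vector and $T$ its future unit normal, and
put $C=e(r)$ and $A=-T(r)$, so that $A^2-C^2=\mu-1$.  The Hessian of $r$
in the $(v,r)$-plane is a multiple of the metric, which gives
$e(T(r))=K(e,e)\,e(r)$.  Hence
\begin{equation}  \label{eq:data}
    g=\frac{dr^2}{C^2}+r^2g_{S^m},\qquad
    K=-A'\,\frac{dr^2}{C^2}-rA\,g_{S^m},
\end{equation}
where $'=d/dr$.  Put $Q=kA+rA'$.  We call data of the form
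(\ref{eq:data}), with $A$ and $C$ smooth and positive, {\em admissible}
if
\begin{enumerate}
    \item[(a)] $A>C$ for $r<r_h$ and $A<C$ for $r>r_h$;
    \item[(b)] $A'<0$, $Q>0$ and $Q'<0$;
    \item[(c)] as $r\to0$, $C$ stays bounded and $Q\to\infty$.
\end{enumerate}
The Einstein equations play no further part.

For a Schwarzschild slice with $A>0$, condition (a) is automatic.  As a
function of $\mu$ we have $Q=k(A-\mu A_\mu)$ and
$Q_\mu=-k\mu A_{\mu\mu}$, so (b) holds if $A_\mu>0$ and $A_{\mu\mu}<0$.
The Martel--Poisson slices \cite{MP} have $C\geq1$ constant and
$A=\sqrt{\mu+C^2-1}$, so $Q\geq kA/2$.  The case $C=1$ is the
Painlev\'e--Gullstrand slice.  The Kerr--Schild slice has
\[C=(1+\mu)^{-1/2},\qquad A=(1+\mu)^{1/2}-(1+\mu)^{-1/2},\qquad
Q=\frac{k\mu^2}{2(1+\mu)^{3/2}}.\]
All of these slices are therefore admissible.

Define $x$ by $dx=dr/(rC)$, with $x=0$ on the horizon.  By (c) it ranges
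over an interval $I$ that is unbounded below, and
\[g=r^2g_0,\qquad g_0=dx^2+g_{S^m}.\]
From now on $A$, $C$ and $Q$ are regarded as functions of $x$.  Let $H_0$
be the mean curvature of $\Sigma$ in the product metric $g_0$, and let
$w=g(\nu,e)$.  Then $rH=H_0+mCw$ and
$-r\,{\rm tr}_\Sigma K=rA'(1-w^2)+A(k+w^2)$.  So $\Sigma$ is a MOTS
exactly when
\begin{equation}  \label{eq:mots}
    H_0=F(x,w),\qquad F(x,w)=mAw^2+Q(1-w^2)-mCw.
\end{equation}
Since $0<Q<mA$, and $A$ and $Q$ are strictly decreasing, $F$ has the
following properties:
\begin{align}
    &F(x,1)=m(A-C)\mbox{ has the sign of }-x, \label{eq:F1}\\
    &F(x,w)\geq Q(x)>0\quad\mbox{for }w\leq0, \label{eq:F2}\\
    &\min_{|w|\leq1}F(x,w)\to\infty\quad\mbox{as }x\to-\infty,
    \label{eq:F3}\\
    &F(x,w)<F(y,-w)\quad\mbox{for }x>y\mbox{ and }w\geq0. \label{eq:F4}
\end{align}

Let $\phi$ be the colatitude on $S^m$.  A rotationally invariant
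hypersurface is generated by a profile curve in the strip
$I\times[0,\pi]$.  Parametrise the curve by arclength $s$ in
$dx^2+d\phi^2$ and write its normal as
$\cos\alpha\,\partial_x+\sin\alpha\,\partial_\phi$.  Then
(\ref{eq:mots}) becomes
\begin{equation}  \label{eq:ode}
    \dot x=-\sin\alpha,\qquad\dot\phi=\cos\alpha,\qquad
    \dot\alpha=F(x,\cos\alpha)-k\cot\phi\sin\alpha.
\end{equation}
For $m=2$ this is a form of the equation integrated numerically in
\cite{BHM,BHP,HCNB}.  It implies
\begin{equation}  \label{eq:flux}
    \frac{d}{ds}\left(\sin^k\phi\,\sin\alpha\right)
    =F(x,\cos\alpha)\,\sin^k\phi\;\dot\phi.
\end{equation}
The system is unchanged by adding $2\pi$ to $\alpha$, and by the {\em
mirror symmetry}
\[(s,x,\phi,\alpha)\mapsto(-s,x,\pi-\phi,-\alpha).\]
The horizon is the solution $x\equiv0$, $\alpha\equiv0$.

Where $\sin\alpha=0$ we have $\dot\alpha=F(x,\pm1)$.  So in the region
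$x<0$ the angle $\alpha$ crosses multiples of $\pi$ transversally and
upwards.  At an even multiple $x$ has a nondegenerate maximum, which we
call a {\em crest}, and at an odd multiple it has a nondegenerate
minimum, which we call a {\em trough}; compare \cite[\S III]{BHM}.  We
also count as a crest a point with $x<0$ where a curve leaves the axis
$\phi=0$ with $\alpha=0$ and $\dot\alpha>0$.  The piece of a curve
between two consecutive extrema is an {\em arc}.  It is {\em falling} if
it starts at a crest and {\em rising} if it starts at a trough.  Put
$Q_0=Q|_{x=0}$.

\begin{lemma}  \label{th:drift}
    Suppose a solution leaves a crest $(x_0,\phi_0)$ with $\alpha=0$.
    Then either $0<\alpha<\pi/2$ from then on and $\phi$ increases to
    $\pi$, or the solution reaches a trough $(x_1,\phi_1)$.  In the
    second case $\alpha=\pi/2$ at exactly one point of the arc.  There
    $\phi$ takes its largest value $q$, and
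    \begin{equation}  \label{eq:fall}
	\phi_0<\phi_1<q,\qquad
	\sin^kq\geq Q_0\int_{\phi_1}^q\sin^k\phi\,d\phi.
    \end{equation}
\end{lemma}
\begin{proof}
    While $0<\alpha<\pi$ the coordinate $x$ decreases, so $\alpha$ cannot
    return to $0$.  Suppose that $\alpha$ never reaches $\pi/2$ and that
    $\phi$, which is then increasing, stays away from $\pi$.  After an
    initial interval $\cot\phi$ is bounded, so by (\ref{eq:F3}) we have
    $\dot\alpha\geq1$ once $x$ is sufficiently negative.  This can last
    for a time at most $\pi/2$, so $x$ is bounded below.  As $x$ and
    $\phi$ are monotone, the curve has finite length and tends to an
    interior point of the strip.  It can then be continued, which is a
    contradiction.

    Now suppose that $\alpha$ first reaches $\pi/2$ at time $t$, with
    $\phi(t)=q$.  If $\dot\alpha(t)=0$, differentiating (\ref{eq:ode})
    gives $\ddot\alpha(t)=-dQ/dx>0$, and then $\alpha>\pi/2$ just before
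    $t$.  Hence $\dot\alpha(t)>0$.  Before $t$ the curve is a graph
    $x_+(\phi)$ over $[\phi_0,q]$.  After $t$, for as long as
    $\pi/2<\alpha<\pi$ and $\phi>\phi_0$, it is a graph
    $x_-(\phi)<x_+(\phi)$.  On these two branches write
    $\sin\alpha=u_\pm$ and $\cos\alpha=\pm w_\pm$, and use the same
    subscripts for the values of $A$, $C$ and $Q$.  Then
    \[F(x_-,-w_-)-F(x_+,w_+)=E+c\,(u_+-u_-),\]
    where
    \begin{align*}
	E&=m(A_--A_+)w_+^2+(Q_--Q_+)u_+^2+m(C_-w_-+C_+w_+)>0,\\
	c&=(mA_--Q_-)(u_++u_-)\geq0.
    \end{align*}
    By (\ref{eq:flux}), the function $D=(u_+-u_-)\sin^k\phi$ satisfies
    \[\frac{dD}{d\phi}=-E\sin^k\phi-cD,\qquad D(q)=0.\]
    So $D$ is positive for $\phi<q$, and it increases as $\phi$
    decreases.  Once $\phi$ has left a small neighbourhood of $q$ we
    therefore have $u_-\leq u_+-\delta$ for a fixed $\delta>0$.  In
    particular $\alpha$ does not return to $\pi/2$, and the graph $x_-$
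    has bounded slope there, so it can be continued until $u_-=0$.  This
    happens at some $\phi_1>\phi_0$, because $u_+\to0$ as
    $\phi\to\phi_0$.  Finally, integrating (\ref{eq:flux}) along the lower
    branch and using (\ref{eq:F2}) gives the last inequality in
    (\ref{eq:fall}).
\end{proof}

The mirror image of a rising arc is a falling arc.  So along a rising arc
from a trough at colatitude $\phi_1$ to a crest at colatitude $\phi_2$,
the function $\phi$ decreases to a least value $p$ and then increases,
and
\begin{equation}  \label{eq:rise}
    p<\phi_1<\phi_2,\qquad
    \sin^kp\geq Q_0\int_p^{\phi_1}\sin^k\phi\,d\phi.
\end{equation}
Thus {\em the colatitude increases strictly from each extremum to the
next.}  Near the singularity it increases very little.  This takes the
place of the period estimate in \cite{HNR}.

\begin{lemma}  \label{th:short}
    For each $\epsilon\in(0,1]$ there is $X>0$ with the following
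    property.  If a solution has a crest or trough $(x_0,\phi_0)$ with
    $x_0\leq-X-\epsilon$ and $\phi_0+\epsilon\leq\pi/2$, then it has a
    next extremum $(x_1,\phi_1)$, and
    \[x_1\leq x_0+\epsilon,\qquad\phi_1\leq\phi_0+\epsilon.\]
\end{lemma}
\begin{proof}
    Choose $\Lambda>\pi/\epsilon$ with
    $\Lambda\int_0^\epsilon\sin^k\phi\,d\phi>1$.  By (\ref{eq:F3}) there
    is $X$ such that $F\geq\Lambda$ for $x\leq-X$.

    Start at a crest, with $\alpha=0$.  While $\alpha\leq\pi/2$,
    equation (\ref{eq:flux}) gives
    $1\geq\Lambda\int_{\phi_0}^{\phi}\sin^k\sigma\,d\sigma$, so
    $\phi<\phi_0+\epsilon$.  By Lemma~\ref{th:drift} the solution reaches
    a trough, with $\phi_1<\phi_0+\epsilon$ and $x_1<x_0$.

    Start at a trough, with $\alpha=\pi$.  For a time $\epsilon$ we have
    $x\leq-X$ and $\phi\leq\pi/2$, so $\dot\alpha\geq\Lambda$ as long as
    $\pi\leq\alpha\leq2\pi$.  The curve stays away from the axis: while
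    $\pi<\alpha\leq3\pi/2$ the quantity $\sin^k\phi\,\sin\alpha$ is
    negative and decreasing, and afterwards $\phi$ increases.  So
    $\alpha$ reaches $2\pi$ within time $\pi/\Lambda<\epsilon$.
\end{proof}

Each arc also contributes to the index.

\begin{lemma}  \label{th:index}
    Let $\Sigma$ be a rotationally invariant MOTS whose profile curve runs
    from $\phi=0$ to $\phi=\pi$ and consists of $2n$ arcs.  Then its
    stability operator has at least $2n$ negative eigenvalues with
    invariant eigenfunctions, and its index is at least $2n+m(2n-1)$.
\end{lemma}
\begin{proof}
    The stability operator has the form
    $L\psi=-\Delta\psi+2\langle Z,\nabla\psi\rangle+V\psi$ for a vector
    field $Z$ and a function $V$ on $\Sigma$ \cite{AMS}.  Both are
    invariant under $O(m)$.  So $Z$ points along the meridians and is the
    gradient of an invariant function $h$.  Hence $L$ is self-adjoint for
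    the measure $d\sigma=e^{-2h}d{\rm vol}_\Sigma$, with quadratic form
    \[B(\psi)=\int_\Sigma\left(|\nabla\psi|^2+V\psi^2\right)d\sigma.\]
    Let $Y$ be a linear function on the orbit sphere $S^{m-1}$ with mean
    square $1$.  A rotation that tilts the axis preserves $(g,K)$, and its
    normal speed is a multiple of $Yr\sin\alpha$.  So
    $L(Yr\sin\alpha)=0$, as in \cite{BCM}.

    For $j=1,\ldots,2n$, let $\psi_j$ equal $r\sin\alpha$ over the $j$th
    arc and $0$ elsewhere.  The functions $\psi_j$ and $\psi_jY$ are
    Lipschitz, and integration by parts gives
    \[0=B(\psi_jY)=B(\psi_j)+k\int_\Sigma
    \frac{\psi_j^2}{r^2\sin^2\phi}\,d\sigma.\]
    So $B(\psi_j)<0$.  The supports have disjoint interiors, and therefore
    $B$ is negative definite on a $2n$-dimensional space of invariant
    functions.

    The functions $\psi(s)Y$ form an $L$-invariant space, on which $L$ is
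    a Sturm--Liouville operator.  The form $B$ vanishes on the span of the
    $\psi_jY$, so this operator has at least $2n$ non-positive
    eigenvalues.  Its kernel is one-dimensional, because the weighted
    Wronskian of two regular solutions is constant and vanishes at a
    pole.  So $2n-1$ of these eigenvalues are negative.  There are $m$
    mutually orthogonal choices of $Y$.
\end{proof}

\section{Boundary curves.}  \label{sec:boundary}
In this section we prove Theorem~\ref{th:main}.  A {\em boundary curve}
is a solution of (\ref{eq:ode}) that leaves the axis $\phi=0$ with
$\alpha=0$.  For each $n\geq1$ we establish the following properties.

\begin{enumerate}
    \item[(i)] One boundary curve starts at each point of the axis, and it
    depends continuously on that point.

    \item[(ii)] A boundary curve that starts near the singularity has its
    first $n$ extrema north of the equator.

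    \item[(iii)] Having $n$ extrema on or north of the equator is a closed
    condition, and it fails near the horizon.

    \item[(iv)] Some boundary curve has its $n$th extremum on the equator,
    and this curve generates a sphere with $n$ loops.

    \item[(v)] That curve has at least $n$ double points.
\end{enumerate}

Property (i) is Lemma~\ref{th:start}, and (ii) follows from
Lemma~\ref{th:short}.  Property (iii) is Lemma~\ref{th:closed}.  It rules
out the ways in which shooting could fail, namely that a curve runs into
the axis, falls into the singularity or escapes through the horizon.  We
deduce (iv) from Proposition~\ref{th:cross}, and (v) is
Lemma~\ref{th:double}.

\begin{lemma}  \label{th:start}
    For each $a\in I$ there is a unique boundary curve $\gamma_a$ starting
    at $(a,0)$.  It depends continuously on $a$, it has
    $\dot\alpha(0)=F(a,1)/m$, and it generates a hypersurface that is
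    smooth at the pole.
\end{lemma}
\begin{proof}
    Near the axis use $\phi$ as the parameter and put $u=\sin\alpha$.  By
    (\ref{eq:flux}) the initial value problem is equivalent to
    \[u(\phi)=\frac1{\sin^k\phi}\int_0^\phi
    F\bigl(x,\sqrt{1-u^2}\bigr)\sin^k\sigma\,d\sigma,\qquad
    x(\phi)=a-\int_0^\phi\frac{u\,d\sigma}{\sqrt{1-u^2}}.\]
    For small $\delta$ the right hand sides define a contraction on the
    continuous pairs $(x,u)$ on $[0,\delta]$ with $x$ close to $a$ and
    $|u|\leq1/2$, locally uniformly in $a$.  This gives existence,
    uniqueness and continuous dependence.  Both $u/\phi$ and $du/d\phi$
    tend to $F(a,1)/m$ as $\phi\to0$.  So the rotated graph is $C^2$, and
    it is smooth by elliptic regularity.
\end{proof}

The curve $\gamma_0$ is the horizon.  For $a<0$ the curve $\gamma_a$
starts at a crest.  After a crest $\alpha$ cannot return to its value
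there, by Lemma~\ref{th:drift}, and after a trough it cannot do so by
(\ref{eq:F2}).  If $\alpha$ reaches the next even multiple of $\pi$, then
$F(x,1)\geq0$ at that point, so $x\leq0$.  Equality would make $\gamma_a$
the horizon, by uniqueness.  So the point is again a crest in $x<0$.

Let $V_n$ be the set of $a<0$ for which $\alpha$ reaches $n\pi$ along
$\gamma_a$, and let $\phi_n(a)$ be the colatitude at which it first does
so.  Up to that point $\gamma_a$ lies in $x<0$ and consists of $n$ arcs.
By transversality $V_n$ is open and $\phi_n$ is continuous.  By
(\ref{eq:fall}) and (\ref{eq:rise}),
\[0<\phi_1(a)<\phi_2(a)<\cdots<\phi_n(a)\qquad\mbox{for }a\in V_n.\]

\begin{lemma}  \label{th:closed}
    The set $Z_n=\{a\in V_n:\phi_n(a)\leq\pi/2\}$ is closed in $\bbR$.
    In particular it does not accumulate at $0$.
\end{lemma}
\begin{proof}
    Choose $q_*\in(\pi/2,\pi)$ with
    $\sin^kq_*<Q_0\int_{\pi/2}^{q_*}\sin^k\phi\,d\phi$.  By
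    (\ref{eq:fall}), a falling arc whose trough has colatitude at most
    $\pi/2$ stays in $\phi<q_*$.

    Let $a_i\in Z_n$ converge to $a$.  If $a=0$, then for large $i$ the
    curve $\gamma_{a_i}$ follows the horizon past $\phi=q_*$ with
    $\alpha<\pi/2$.  This is impossible, since $\phi_1(a_i)\leq\pi/2$.
    So $a<0$.  Put $V_0=(-\infty,0)$ and $\phi_0=0$.  We show by induction
    that $a\in V_j$ for all $j\leq n$.  Suppose that $a\in V_j$ with
    $j<n$.  Then $\phi_j(a)\leq\pi/2$ by continuity.

    If $j$ is even, the $j$th extremum of $\gamma_a$ is a crest.  If no
    trough followed it, then by Lemma~\ref{th:drift} the curve $\gamma_a$
    would pass $\phi=q_*$ with $j\pi<\alpha<j\pi+\pi/2$.  So would
    $\gamma_{a_i}$ for large $i$, on a falling arc whose trough has
    colatitude at most $\pi/2$.  This is impossible, so $a\in V_{j+1}$.

    If $j$ is odd, the $(j+1)$st arcs of the $\gamma_{a_i}$ are rising.
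    Their initial points converge to a trough of $\gamma_a$, with
    colatitude $\phi_j(a)>0$.  By (\ref{eq:rise}) their least colatitudes
    are bounded below by some $p_*>0$.  So these arcs lie in a fixed
    rectangle $[x_*,0]\times[p_*,\pi/2]$.  Along each of them $x$ is
    monotone and $\phi$ changes direction once, so their lengths are at
    most $|x_*|+\pi$.  A subsequence therefore converges to a piece of
    $\gamma_a$ along which $\alpha$ goes from $j\pi$ to $(j+1)\pi$.  So
    again $a\in V_{j+1}$.

    Hence $a\in V_n$, and $\phi_n(a)\leq\pi/2$ by continuity.
\end{proof}

\begin{prop}  \label{th:cross}
    For every $n\geq1$ there is an interval $[b,b']\subset V_n$ with
    \[\phi_n(b)<\pi/2<\phi_n(b').\]
\end{prop}
\begin{proof}
    Take $\epsilon=1/n$ in Lemma~\ref{th:short} and put $b=-X-1$.
    Applying that lemma $n$ times to $\gamma_b$ shows that $b\in V_n$ and
    $\phi_n(b)\leq1<\pi/2$.  By Lemma~\ref{th:closed} there is a largest
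    $c$ with $[b,c]\subset Z_n$, and $c<0$.  Since $V_n$ is open, it
    contains $[b,c+\eta]$ for some $\eta>0$.  By the choice of $c$, some
    $b'\in(c,c+\eta]$ is not in $Z_n$, and so $\phi_n(b')>\pi/2$.
\end{proof}

By the intermediate value theorem there is $a\in V_n$ with
$\phi_n(a)=\pi/2$.  Let $t$ be the time at which $\gamma_a$ reaches its
$n$th extremum.  There $\phi=\pi/2$ and $\alpha=n\pi$, so the mirror
symmetry and uniqueness give
\[x(2t-s)=x(s),\qquad\phi(2t-s)=\pi-\phi(s),\qquad
\alpha(2t-s)=2n\pi-\alpha(s).\]
The curve therefore ends at $(a,\pi)$ at time $2t$, with $\alpha=2n\pi$.
It lies in $x<0$ and generates a smooth immersed sphere $\Sigma_n$, which
is a MOTS.  Since $\alpha$ is constant on a round sphere about the
centre, $\Sigma_n$ has $n$ loops.  Its profile curve has $2n$ arcs, so
Lemma~\ref{th:index} bounds the index.  The next lemma, which is the
classical turning number argument \cite{Whi}, completes the proof of
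Theorem~\ref{th:main}.

\begin{lemma}  \label{th:double}
    There are at least $n$ pairs $s<s'$ with $\gamma_a(s)=\gamma_a(s')$.
\end{lemma}
\begin{proof}
    We may assume there are finitely many.  They are the zeros of the
    continuous map
    \[(s,s')\mapsto\frac{\gamma_a(s')-\gamma_a(s)}{s'-s}\in\bbR^2\]
    on the triangle $0\leq s\leq s'\leq2t$.  On the diagonal this map is
    the unit tangent, which turns $n$ times, starting and ending at
    $\partial_\phi$.  On the other two sides its $\phi$-component is
    positive.  So its degree on the boundary is $\pm n$.  At a transverse
    double point the local degree is $\pm1$.  At a tangential one the two
    branches are graphs over their common tangent, and the local degree is
    $0$ or $\pm1$.  So there are at least $n$ zeros.
\end{proof}

\section{Embedded surfaces.}
In this section we prove Theorem~\ref{th:embedded}.  The inequality
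(\ref{eq:F4}), which compares the upper and lower sides of a surface,
allows us to use the reflection method of Alexandrov \cite{Ale} in the
$x$ direction.

\begin{lemma}  \label{th:inside}
    Every MOTS lies in $x\leq0$, and $w=1$ at its highest points.
\end{lemma}
\begin{proof}
    At a point where $x$ is largest, $w=\pm1$ and $wH_0\geq0$.  By
    (\ref{eq:F2}) we cannot have $w=-1$.  So $F(x,1)\geq0$, and $x\leq0$
    by (\ref{eq:F1}).
\end{proof}

\begin{prop}
    An embedded MOTS is the horizon.
\end{prop}
\begin{proof}
    An embedded MOTS $\Sigma$ separates $I\times S^m$.  Let $\Omega$ be
    the component of the complement out of which $\nu$ points.  By
    Lemma~\ref{th:inside}, $\Omega$ does not contain the upper end of the
    cylinder.  If it contains the lower end, then $w=1$ and $H_0\leq0$ at
    a lowest point of $\Sigma$.  By (\ref{eq:F1}) this point has $x\geq0$,
    so $\Sigma$ is the horizon.

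    Otherwise $\Omega$ has compact closure.  Let $\Sigma^\lambda$ be the
    reflection of $\Sigma\cap\{x\geq\lambda\}$ in $\{x=\lambda\}$, and
    decrease $\lambda$ from the top of $\Sigma$.  As usual we arrive at a
    value for which $w\geq0$ on $\Sigma\cap\{x\geq\lambda\}$, the surface
    $\Sigma^\lambda$ lies in $\overline\Omega$, and $\Sigma^\lambda$ is
    tangent to $\Sigma$, with the same normal, at a point $z$.  Either
    $x(z)<\lambda$, or $x(z)=\lambda$ and $w(z)=0$.

    The reflection is an isometry of $g_0$.  So at a point of
    $\Sigma^\lambda$ with $x<\lambda$, where the reflected normal has
    component $w\leq0$, the mean curvature of $\Sigma^\lambda$ is
    \[F(2\lambda-x,-w)<F(x,w)\]
    by (\ref{eq:F4}).  If $x(z)<\lambda$, then $\Sigma^\lambda$ touches
    $\Sigma$ from inside with smaller mean curvature, which is impossible.
    If $x(z)=\lambda$, write the parts of both surfaces in $x\leq\lambda$
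    near $z$ as graphs over a half-ball in their common tangent space.
    The difference of the graphs is a non-negative strict supersolution of
    a linear elliptic equation, so it is positive in the interior.  It
    vanishes together with its gradient at the boundary point $z$.  This
    contradicts the Hopf boundary lemma.
\end{proof}

Finally, suppose a MOTS has a closed profile curve in the interior of the
strip.  By Lemma~\ref{th:inside} the curve lies in $x\leq0$.  It does not
touch $x=0$, since it would then be the horizon.  So it is a periodic
solution of (\ref{eq:ode}) made up of arcs.  By (\ref{eq:fall}) and
(\ref{eq:rise}) the colatitude increases strictly from each extremum to
the next, which contradicts periodicity.  This completes the proof of
Theorem~\ref{th:embedded}.

\section{Perturbed slices.}
The function $\phi_n-\pi/2$ changes sign in Proposition~\ref{th:cross}.
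This lets us perturb the data without knowing that $\Sigma_n$ is
nondegenerate.

\begin{prop}  \label{th:perturb}
    Let $m=2$.  Suppose the data $(g_\tau,K_\tau)$ are invariant under
    rotation about the axis and under $\phi\mapsto\pi-\phi$, and that they
    converge smoothly on compact sets to admissible data as $\tau\to0$.
    Then for each $n\geq1$ and all small $\tau$ they contain an
    axisymmetric marginally outer trapped sphere with $n$ loops.
\end{prop}
\begin{proof}
    Take $[b,b']$ from Proposition~\ref{th:cross}.  For small $\delta>0$,
    each $\gamma_a$ with $a\in[b,b']$ begins by generating a graph over
    the disk $\{\phi\leq\delta\}\subset S^2$.  The linearisations of the
    equation $\theta=0$ at these graphs are uniformly elliptic with
    uniformly bounded coefficients.  So, if $\delta$ is small enough, they
    are invertible under Dirichlet conditions.  For small $\tau$ the
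    implicit function theorem gives unique nearby graphs with the same
    boundary values and with $\theta=0$ for $(g_\tau,K_\tau)$.  By
    uniqueness they are rotationally invariant.  They depend continuously
    on $a$, and they converge in $C^2$ to the original graphs as
    $\tau\to0$, uniformly in $a$.

    Away from the axis, the equation $\theta=0$ for an invariant surface
    can be solved for the curvature of the profile curve.  It is therefore
    a system of the form (\ref{eq:ode}) with a perturbed third equation,
    which converges smoothly on compact sets to the original one.  It
    still has the mirror symmetry.  The pieces of the $\gamma_a$ from the
    end of the initial graph to the $n$th extremum form a compact family
    in the interior of the strip, and they cross each level $\alpha=j\pi$
    transversally.  So for small $\tau$ the perturbed curves also reach
    $\alpha=n\pi$, at a colatitude that is continuous in $a$ and uniformly
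    close to $\phi_n(a)$.  This colatitude equals $\pi/2$ for some
    $a\in(b,b')$, and the mirror symmetry closes up that curve as in
    Section~\ref{sec:boundary}.
\end{proof}

In Cartesian Kerr--Schild coordinates, the time slices of the Kerr metric
are invariant under rotation about the axis and under reflection in the
equatorial plane.  As the angular momentum tends to zero with the mass
fixed, they converge smoothly on compact subsets of
$\bbR^3\setminus\{0\}$ to the Kerr--Schild slice of the Schwarzschild
metric.  Applying Proposition~\ref{th:perturb} for $n=1,\ldots,n_0$
proves Theorem~\ref{th:kerr}.

\end{document}
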